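\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mg}{\overline M_g}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title{On the GIT quotient of canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for $g\ge 7$ the GIT quotient of the Chow variety of canonical
curves of genus $g$ is not a birational contraction of $\Mg$. Contrary to
expectation, it is therefore not a log canonical model of the Hassett--Keel
program. The same holds for the quotient of $m$-th Hilbert points when $m$ is
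large.

We also determine, in every genus, which nodal canonical curves are Chow stable
or semistable.

\medskip\noindent
{\bf Keywords:} canonical curve, Chow stability, Hassett--Keel program

\noindent
{\bf Mathematics Subject Classification (2020)} 14H10, 14L24, 14E30, 14H51
\end{abstract}

\section{Introduction}

Geometric invariant theory has been a source of compactifications of $M_g$ ever
since Mumford and Gieseker obtained $\Mg$ as a quotient of $n$-canonical curves,
$n\ge5$ (see \cite{Mu}). Smaller values of $n$ give new spaces. By work of
Schubert \cite{Sch} and of Hassett and Hyeon \cite{HH}, the Chow quotients for
$n=3$ and $n=2$ are log canonical models
$$\Mg(\alpha)=\Proj\bigoplus_{k\ge0}
H^0\bigl(k(K_{\overline{\mathcal M}_g}+\alpha\delta)\bigr),
\qquad \alpha\in[0,1]\cap\mathbb Q .$$

This paper deals with the last case, $n=1$. Consider the closure of the locus of
smooth canonical curves in the Chow variety of $\PP^{g-1}$, and let $Q_g$ be the
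normalization of its GIT quotient by $\SL_g$. Define $Q_{g,m}$ in the same way
from $m$-th Hilbert points. Following Hassett and Hyeon, these spaces have been
expected to provide further log canonical models (see \cite[\S1]{AFS}, \cite{AH},
\cite{FS}). Away from the divisors of reducible curves the Chow polarization is
proportional to $(8g+4)\lambda-g\delta$, so the prediction for $Q_g$ reads
\begin{equation}\label{prediction}
Q_g\cong\Mg\Bigl(\frac{3g+8}{8g+4}\Bigr).
\end{equation}
The underlying problem, to describe the GIT stability of canonical curves, is
raised in the surveys \cite{Mo} and \cite{La}.

Formula \eqref{prediction} was proved for $g=3$ by Hyeon and Lee \cite{HL} and
for $g=4$ by Casalaina-Martin, Jensen and Laza \cite{CJL}. In arbitrary genus,
smooth canonical curves are Chow stable by \cite{Mu}. Alper, Fedorchuk and Smyth
\cite{AFS} showed that all Hilbert points of the general canonical curve, and of
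certain singular curves with $\mathbb G_m$-action, are semistable. Fedorchuk and
Jensen \cite{FJ} studied second Hilbert points. The systematic results on
reducible curves in \cite{BFMV} and \cite{LW} concern embeddings of higher degree.

Recall that a birational map of normal projective varieties is a
\emph{contraction} if its inverse contracts no divisor. A birational map
$\Mg\dashrightarrow\Mg(\alpha)$ given by the log canonical ring is always a
contraction. We show that this already rules out \eqref{prediction}.

\begin{thmA}
Let $g\ge7$. There are at least $\lfloor (g-5)/2\rfloor$ prime divisors in $Q_g$
whose images under $Q_g\dashrightarrow\Mg$ have codimension two.

Hence neither $Q_g$ nor $Q_{g,m}$, for $m\gg0$, is a contraction of $\Mg$. In
particular, as birational models of $\Mg$, they differ from $\Mg(\alpha)$ for
every $\alpha$.
\end{thmA}

The genera $5$ and $6$, and the small values of $m$, are not decided here.

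The new divisors come from curves with two components meeting in two points. The
dualizing sheaf does not embed such a curve, but a twist of it by one component
does. This twist depends on the direction of smoothing, as is familiar from the
work of Esteves and Medeiros on limit canonical systems \cite{EM}. What we have
to prove is that the quotient retains this extra parameter.

\begin{thmB}
Let $3\le i\le j$ and $g=i+j+1$. Let $X$ be obtained by joining two general
$2$-pointed curves $(C_1,p,q)$ and $(C_2,p,q)$, of genera $i$ and $j$, at the
marked points. Let $L$ be any line bundle on $X$ such that
$$L|_{C_1}=K_{C_1},\qquad L|_{C_2}=K_{C_2}(2p+2q).$$
Then $|L|$ embeds $X$ in $\PP^{g-1}$ as a Chow semistable curve, which is Chow
stable if $i<j$.
\end{thmB}

To prove this we write the weight of a one-parameter subgroup as an integral of
Clifford indices along a decreasing family of divisors. The integrand can be
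negative. However, the convexity of Newton polygons forces every interval where
this happens to be followed by an interval, at least as long, where the integrand
is positive.

Combined with the Clifford theorem of Franciosi and Tenni for reducible curves
\cite{FT}, the same method decides the stability of all nodal canonical curves. A
\emph{$3$-tail} of a nodal curve is a subcurve $B$ with $p_a(B)\ge1$ that meets
its complement in exactly three points, the \emph{attaching points}. We call $B$ a
\emph{hyperelliptic $3$-tail} if $p_a(B)\ge2$ and the stable model of $B$ has a
finite map of degree $2$ to $\PP^1$ for which two attaching points give the two
distinct points of a fibre.

\begin{thmC}
Let $X\subset\PP^{g-1}$ be a connected nodal curve of genus $g\ge3$ embedded by
$|\omega_X|$. Then $X$ is Chow semistable if and only if
\begin{enumerate}
\item[(a)] $p_a(B)\ge g/4$ for every $3$-tail $B$, and
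\item[(b)] $p_a(B)\ge g/2-1$ for every hyperelliptic $3$-tail $B$.
\end{enumerate}
It is Chow stable if and only if all these inequalities are strict.
\end{thmC}

Section 2 contains the results we quote and the integral formula. Theorems A and
B are proved in Section 3 and Theorem C in Section 4. Section 5 gives some
examples.

\section{Notation and preliminary results}

\subsection{Notation and conventions}\label{conventions}

The ground field is $\mathbb C$. Curves are reduced and projective, and a subcurve
is a nonempty union of irreducible components. A nodal curve is
\emph{$k$-connected} if every proper subcurve meets its complement in at least $k$
points. It is \emph{honestly hyperelliptic} if it has a finite map of degree $2$
to $\PP^1$. The measure of a set $J\subset\mathbb R$ is written $|J|$.

We use three standard facts.
\begin{enumerate}
\item[(G1)] A big divisor with finitely generated section ring defines a
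birational contraction \cite[Lemma 1.6]{HK}. The rings defining $\Mg(\alpha)$ are
finitely generated \cite{BCHM}.
\item[(G2)] For $m\gg0$, Chow stability implies $m$-Hilbert stability, and
$m$-Hilbert semistability implies Chow semistability \cite[\S3]{HH}. So the cycle
map induces a birational morphism $Q_{g,m}\to Q_g$.
\item[(G3)] If the orbit of a semistable point is not closed in the semistable
locus, then its limit under some one-parameter subgroup of weight zero lies in the
closed orbit \cite[Theorem 1.4]{Ke}.
\end{enumerate}

\subsection{Clifford index on nodal curves}

For a connected nodal curve $Y$ and an effective divisor $F$ supported on its
smooth locus, put
$$\kappa(Y,F)=2p_a(Y)-\deg F-2h^0(\omega_Y(-F)).$$

\begin{theorem}[{\cite[Theorem A]{FT}}]\label{clifford}
Suppose that $Y$ is $2$-connected and that some section of $\omega_Y(-F)$ vanishes
identically on no component. Then $\kappa(Y,F)\ge0$. If $Y$ is $3$-connected and
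$\kappa(Y,F)=0$, then $F=0$, or $F\in|\omega_Y|$, or $Y$ is honestly hyperelliptic.
\end{theorem}

In the last case, if $p_a(Y)\ge2$, then $\kappa(Y,F)=0$ forces $F$ to be a sum of
fibres of the double cover $\pi$. Indeed, all canonical divisors are pulled back
from $\PP^1$, so $\kappa(Y,F)=2\deg D-\deg F$, where $D$ is the least divisor with
$\pi^*D\ge F$.

\begin{lemma}\label{additive}
Let $Y=Y_1\cup Y_2$, where $Y_1,Y_2$ are connected and meet in two nodes. Let
$Y_k^\circ$ be obtained from $Y_k$ by identifying these two points. If a section
of $\omega_Y(-F)$ is nonzero at the two nodes, then
$$\kappa(Y,F)=\kappa(Y_1^\circ,F|_{Y_1})+\kappa(Y_2^\circ,F|_{Y_2}).$$
\end{lemma}

\begin{proof}
By the residue theorem, a section of $\omega_Y(-F)$ is a pair of sections of the
sheaves $\omega_{Y_k^\circ}(-F)$ whose residues at the new nodes match. This is one
linear condition, and it is nontrivial by assumption. Moreover
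$p_a(Y)=p_a(Y_1^\circ)+p_a(Y_2^\circ)-1$.
\end{proof}

\subsection{The Chow weight as an integral}\label{weights}

Let $X\subset\PP^{g-1}$ be a nondegenerate nodal curve of degree $2g-2$, and let
$V$ be the space of linear forms. Up to scalars, a nontrivial one-parameter
subgroup is given by a basis $x_1,\dots,x_g$ of $V$ with integer weights
$0=r_1\le\dots\le r_g=T$, where $T>0$. For real $t\ge0$ put
$$V_t=\langle x_a: r_a\le t\rangle .$$
For a component $\Gamma$ of $X$, let $\rho_\Gamma$ be the least $t$ with
$V_t|_\Gamma\ne0$. For a point $p$ of the normalization of $\Gamma$ and
$t\ge\rho_\Gamma$, let $o_p(t)$ be the least order of vanishing at $p$ of an
element of $V_t$. Let $f_p$ be the largest convex function on
$[\rho_\Gamma,\infty)$ with $f_p\le o_p$. It is piecewise linear, its vertices have
integer coordinates, and it is positive exactly where $o_p$ is.

By Mumford's criterion \cite[Theorem 2.9]{Mu}, the Hilbert--Mumford weight of the
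Chow point of $X$ is a positive multiple of
$$\mu=\Bigl(2-\frac2g\Bigr)\sum_a r_a-\frac e2 ,$$
where $e$ is the multiplicity of the ideal $(\varepsilon^{r_a}x_a)_a$ on
$X\times\mathbb A^1_\varepsilon$. So $X$ is semistable (resp.\ stable) if and only
if always $\mu\ge0$ (resp.\ $\mu>0$). The multiplicity can be computed on the
normalization of each component. There, after dividing by
$\varepsilon^{\rho_\Gamma}$, the ideal has finite colength and is monomial at each
point $(p,0)$, with Newton polygon $f_p$. This gives the usual formula (see
\cite[\S4]{Mu}, \cite{LW})
\begin{equation}\label{newton}
\frac e2=\sum_\Gamma\rho_\Gamma\deg\Gamma+\sum_p\int f_p(t)\,dt .
\end{equation}

We think of $t$ as time. Let $X_t$ be the union of the components with
$\rho_\Gamma\le t$. On the normalization of $X_t$ define
$$e_p(t)=\lceil f_p(t)\rceil,\qquad E_t=\sum_p e_p(t)\,p,\qquad
J_k(p)=\{t: e_p(t)=k\}.$$
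Let $N_t$ be the number of points in the support of $E_t$. A node of $X$ is
\emph{active} at time $t$ if all of $V_t$ vanishes at it. The following properties
are immediate, the second one by convexity.
\begin{enumerate}
\item[(E1)] $V_t$ vanishes on $E_t$, and the support of $E_t$ is the set of common
zeros of $V_t$ on the normalization of $X_t$. In particular
$\deg E_t|_\Gamma\le\deg\Gamma$.
\item[(E2)] The function $e_p$ decreases by steps of one and is at most $1$ for $t$
close to $T$. For $k\ge2$ we have $|J_{k-1}(p)|\ge|J_k(p)|$.
\end{enumerate}

\begin{proposition}\label{integral}
We have $\mu=\int_0^T I(t)\,dt$, where
$$I(t)=\deg X_t-\deg E_t+\frac{N_t}2-\Bigl(2-\frac2g\Bigr)\dim V_t .$$
\end{proposition}

\begin{proof}
We have $\sum r_a=\int_0^T(g-\dim V_t)\,dt$ and
$\sum\rho_\Gamma\deg\Gamma=\int_0^T(2g-2-\deg X_t)\,dt$. On $J_k(p)$, $k\ge1$, the
function $f_p$ decreases linearly from $k$ to $k-1$, so its mean is $k-\frac12$.
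Hence $\sum_p\int f_p=\int_0^T(\deg E_t-N_t/2)\,dt$. Now apply \eqref{newton}.
\end{proof}

\section{Exceptional divisors in the Chow quotient}

In this section $X$ and $L$ are as in Theorem B, and $K_k=K_{C_k}$. We begin with
two lemmas on the components of $X$.

\begin{lemma}\label{general}
Let $(C,p,q)$ be a general $2$-pointed curve of genus at least $3$. There is no
relation $K_C\sim ap+bq+cx$ with $x\in C$, $a,b\ge-2$ and $c\ge0$.
\end{lemma}

\begin{proof}
There are finitely many triples $(a,b,c)$ to exclude. The curve $C$ is not
hyperelliptic and its Weierstrass points have weight one. Thus no canonical divisor
is supported at one point, which excludes $a=b=0$. If $ab\ne0$, the class of
$ap+bq$ describes a surface in the Picard variety as $p,q$ vary, while $K_C-cx$
describes at most a curve.

Suppose finally that $a\neq 0=b$ and that the relation holds for general $p$. Then
$c\ne0$, and $x$ is locally a nonconstant function of $p$. Differentiating the
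Abel--Jacobi map shows that $p$ and $x$ have the same canonical image. So $x=p$,
which is impossible as before.
\end{proof}

Let $E_k$ be an effective divisor on $C_k$ whose support has $N_k$ points. Put
$$M_k=L|_{C_k}(-E_k),\qquad n_k=h^0(M_k),\qquad
s_k=\deg M_k-2n_k+2+\frac{N_k}2 .$$

\begin{lemma}\label{score}
Assume $n_k\ge1$, and let $\nu$ be the number of points among $p,q$ that lie in
$E_k$. Then $s_k\ge1+\nu/2$, except possibly in the following cases:
\begin{enumerate}
\item[(i)] $k=1$ and $E_1=0$; then $s_1=0$.
\item[(ii)] $k=2$ and $\deg E_2\le2$; then $n_2=j+3-\deg E_2$ and
$s_2=\deg E_2-2+N_2/2$.
\item[(iii)] $k=2$ and $M_2=K_2$; then $n_2=j$ and $s_2=N_2/2$.
\end{enumerate}
In particular $s_2\ge\frac12$ whenever $\deg E_2\ge2$.
\end{lemma}

\begin{proof}
The values in (i)--(iii) follow from Riemann--Roch. Assume that none of these
cases holds. If $M_k$ is trivial, then $s_k=N_k/2$, and $N_k\ge\nu+2$ by Lemma
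\ref{general}. Otherwise $\deg M_k-2n_k+2\ge1$. For $M_k$ special this is
Clifford's theorem on a nonhyperelliptic curve. For $M_k$ nonspecial we have $k=2$,
and the number equals $\deg E_2-2$. Since $N_k\ge\nu$, the claim follows.
\end{proof}

Theorem B is contained in the following more precise statement.

\begin{theorem}\label{twisted}
The system $|L|$ embeds $X$ in $\PP^{g-1}$, and $\mu\ge0$ for every one-parameter
subgroup. If $\mu=0$, then $i=j$ and the filtration of $V$ is
\begin{equation}\label{zeroweight}
H^0(K_2)\subset H^0(K_2(p+q))\subset V,\qquad\text{with weights }0,\ T/2,\ T .
\end{equation}
\end{theorem}

\begin{proof}
The bundle $K_1$ is very ample. The bundle $L|_{C_2}$ has degree $2j+2$, so every
divisor of degree $3$ imposes independent conditions on it. Hence
$h^0(L)=i+(j+3)-2=g$ and both components are embedded. Their spans meet along the
line $\overline{pq}$, which cuts exactly $p+q$ on $C_2$. So $X$ is embedded.

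Fix a one-parameter subgroup and $t\in[0,T)$. For $C_k\subset X_t$ we apply the
notation above to $E_k=E_t|_{C_k}$. We shall use repeatedly that $g\le2j+1$.

\medskip\noindent
\textbf{Step 1: $I(t)>0$ if some node is inactive.}
Here $X_t=X$. Consider the map on $H^0(M_1)\oplus H^0(M_2)$ that takes the
difference of the values at the inactive nodes. Let $r\ge1$ be its rank. Its kernel
contains $V_t$ and has dimension $n=n_1+n_2-r$. Therefore
$$I(t)\ge s_1+s_2+2r-4+\frac{2n}g .$$

\emph{Case 1: one node is active.} Then $r=1$ and $s_1\ge\frac32$. If
$\deg E_2\ge2$, we get $I(t)\ge2n/g>0$. If $\deg E_2=1$, then $s_2=-\frac12$ and
$n\ge j+2$, so $I(t)\ge2(j+2)/g-1>0$.

\emph{Case 2: no node is active and $r=1$.} Then neither $M_1$ nor $M_2$ separates
$p$ from $q$. Hence $E_1\ne0$ and $M_2\ne K_2$. Also $\deg E_2\ge3$, for otherwise
$h^1(M_2(-p-q))=h^0(E_2-p-q)=0$. Thus $s_1,s_2\ge1$ and $I(t)\ge2n/g>0$.

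\emph{Case 3: no node is active and $r=2$.} If $\deg E_2\ge2$, then $s_1+s_2>0$.
If $\deg E_2=1$, then $n\ge j+1$ and $I(t)\ge2(j+1)/g-\frac12>0$. If
$E_2=0\ne E_1$, then $n\ge j+2$ and $I(t)\ge2(j+2)/g-1>0$. If $E_t=0$, then
$I(t)=(2-2/g)(g-\dim V_t)>0$.

\medskip\noindent
\textbf{Step 2: both nodes are active.}
Now $V_t\subset\bigoplus H^0(M_k)$, the sum being over the components of $X_t$, and
$$I(t)\ge\sum_{C_k\subset X_t}\Bigl(s_k-2+\frac{2n_k}g\Bigr).$$
Apply Lemma \ref{score} with $\nu=2$. In case (iii) we have $E_2-p-q\sim p+q$, so
$E_2=2p+2q$. Thus the term of $C_1$ is positive, and the term of $C_2$ is
\begin{equation}\label{terms}
\frac{2j}g-1\ \text{ if }E_2=2p+2q,\qquad
\frac{2j+2}g-1\ \text{ if }E_2=p+q,\qquad
\text{at least }\frac2g\ \text{ otherwise.}
\end{equation}

\medskip\noindent
\textbf{Step 3: conclusion.}
Let $J$ be the interval of times at which $E_2=2p+2q$. We have shown that $I>0$
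outside $J$, and by (E2) the times close to $T$ are not in $J$. If $i<j$, then
$2j\ge g$, so $I\ge0$ on $J$ and $\mu>0$. The same conclusion holds if $J$ is empty.

Suppose that $i=j$ and $J=[t_0-\tau,t_0)$ with $\tau>0$. Then $I\ge-1/g$ on $J$. For
the points $p,q$ of $C_2$, the intervals $J_1(p)$ and $J_1(q)$ start no earlier than
$t_0$, and by (E2) they have length at least $\tau$. So on $J'=[t_0,t_0+\tau)$ both
nodes are still active, and $I\ge1/g$ there by \eqref{terms}. Hence $\mu\ge0$.

Equality requires $[0,T)=J\cup J'$, with $X_t=C_2$ and $V_t=H^0(M_2)$ throughout
and $E_2=p+q$ on $J'$. This is the filtration \eqref{zeroweight}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $i$ with $3\le i\le(g-1)/2$ and put $j=g-1-i$. Let $S_i\subset\Mg$ be the
closure of the locus of the curves $X$ above. It has codimension two. We construct
a prime divisor of $Q_g$ with image $S_i$.

\medskip\noindent
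\textbf{Step 1: the twisted curves are limits of canonical curves.}
Take an algebraic miniversal deformation of $X$. The two nodes have local equations
$xy=v$ and $x'y'=w$, where $v,w$ are part of a coordinate system on the base and
$x,x'$ are coordinates on $C_1$. Blow up $v=w=0$, and let $U$ be the open set where
$w=uv$ with $u\neq0$. The exceptional divisor $U_0=\{v=0\}$ has dimension $3g-4$.

The family over $U$ has smooth total space, and the preimage of $U_0$ is a sum of
two divisors $\mathcal C_1+\mathcal C_2$. Let $\mathcal L=\omega(\mathcal C_1)$,
where $\omega$ is the relative dualizing sheaf. Near $p$ and near $q$ it is
generated respectively by
$$\frac{dx}{xy}=\frac{dx}{v}=-\frac{dy}{y^2},\qquad\qquad
\frac{dx'}{x'y'}=\frac{dx'}{uv}=-\frac{dy'}{y'^2}.$$
We trivialize $\Oh(\mathcal C_1+\mathcal C_2)$ by $1/v$. Then a section of the
restriction $L_u$ of $\mathcal L$ to $X$ is a pair of forms
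$\eta_1\in H^0(K_1)$, $\eta_2\in H^0(K_2(2p+2q))$ whose leading coefficients satisfy
\begin{equation}\label{gluing}
\eta_2(p)=-\eta_1(p),\qquad \eta_2(q)=-u\,\eta_1(q).
\end{equation}
So the $L_u$, $u\in\mathbb C^*$, are the line bundles of Theorem B, and they are
pairwise nonisomorphic.

Since $h^0(L_u)=g$, the direct image of $\mathcal L$ is locally free and commutes
with base change. Near a general point of $U_0$ we obtain a family of semistable
curves in $\PP^{g-1}$ whose general member is a smooth canonical curve. As $U$ is
smooth, this gives a morphism $\Phi$ from a neighbourhood of that point to $Q_g$,
compatible with the birational map $\Mg\dashrightarrow Q_g$.

\medskip\noindent
\textbf{Step 2: $\Phi|_{U_0}$ is generically finite.}
Two semistable curves have the same image in the quotient if and only if they
degenerate to the same closed orbit. So it suffices to recover $(X,u)$ from this
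orbit up to finitely many choices. This is clear if the orbit of $(X,L_u)$ is itself
closed, in particular if $i<j$.

Otherwise, by (G3) and Theorem \ref{twisted}, the closed orbit is that of the limit
cycle $Z_u$ for the filtration \eqref{zeroweight}. Split the coordinates into three
groups, corresponding to the graded pieces $H^0(K_2)$, $\mathbb C$ and $H^0(K_1)$.
Multiply them by $1,\varepsilon,\varepsilon^2$ and let $\varepsilon\to0$. The limit
contains the canonical model of $C_2$ in the first group of coordinates and that of
$C_1$ in the third. Substituting $y=\varepsilon z$ and $y'=\varepsilon z$ on $C_2$,
and using \eqref{gluing}, we see that it also contains the two conics
$$z\mapsto[\,z^2a_p:z:-c_p\,],\qquad z\mapsto[\,z^2a_q:-z:-u\,c_q\,].$$
Here $a_p,a_q$ and $c_p,c_q$ are the evaluations at $p,q$ on $H^0(K_2)$ and on
$H^0(K_1)$. These four curves have total degree $2g-2$, so their sum is $Z_u$.

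The cycle $Z_u$ determines the two pointed curves, and hence $X$. Consider a
projectivity from $Z_u$ to $Z_{u'}$ that is the identity on $C_1$ and $C_2$. It fixes
the point $[0:1:0]$, where the planes of the two conics meet. So it multiplies the
three groups of coordinates by scalars $\beta_0,\beta_1,\beta_2$. It preserves the
first conic, so $\beta_0\beta_2=\beta_1^2$. Then it preserves the second conic as
well, and $u=u'$. Since $C_1$ and $C_2$ have finite automorphism groups, the orbit of
$Z_u$ determines $u$ up to finitely many choices.

\medskip\noindent
\textbf{Step 3: conclusion.}
The closure $D_i$ of $\Phi(U_0)$ is a divisor in $Q_g$. Since $Q_g$ is normal,
$Q_g\dashrightarrow\Mg$ is defined at the general point of $D_i$. Its composite with
$\Phi$ is the moduli map of $U$, so it sends $D_i$ onto $S_i$. The $S_i$ are
distinct, and there are $\lfloor(g-5)/2\rfloor$ of them. By (G2), the strict
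transforms of the $D_i$ in $Q_{g,m}$ have the same images for $m\gg0$. The last
assertion follows from (G1).
\end{proof}

\section{Chow stability of nodal canonical curves}

From now on $X$ is as in Theorem C. It is $3$-connected: $\omega_X$ has a base point
at a separating node, and it does not separate two nodes that together disconnect
$X$. For a subcurve $A$, let $\partial A$ be the number of points where $A$ meets its
complement. A $3$-tail of genus $h$ has degree $2h+1$. We call it \emph{minimal} if
it contains no other $3$-tail.

\begin{lemma}\label{tails}
\begin{enumerate}
\item[(i)] Every $3$-tail is $2$-connected.
\item[(ii)] Let $B$ be a minimal $3$-tail of genus at least $2$. If $B$ is the union
of two subcurves meeting in two points, then one of them is a line containing exactly
one attaching point. The stable model of $B$ is $3$-connected.
\item[(iii)] Two distinct minimal $3$-tails of degree at most $g-1$ have no common
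component.
\end{enumerate}
\end{lemma}

\begin{proof}
If a $3$-tail $B$ is the union of $A$ and $A'$, meeting in $k$ points, then
$2k+3=\partial A+\partial A'\ge6$. This gives (i). If $k=2$, one of the two, say $A$,
has $\partial A=3$, and so is connected. For $B$ minimal, $A$ has genus $0$ and
hence degree $1$. Note that $\omega_B$ has degree zero on this line. A decomposition
of the stable model along two nodes would lift to one of $B$ in which $\omega_B$ has
positive degree on both sides. This proves (ii).

Suppose that $B,B'$ contradict (iii). By degree, $B\cup B'\ne X$. Taking
intersections and differences of sets of components, we have
$$\partial(B\cap B')+\partial(B\cup B')\le6,\qquad
\partial(B\setminus B')+\partial(B'\setminus B)\le6 .$$
So all four numbers equal $3$. This is impossible, because
$\partial B\equiv\partial(B\cap B')+\partial(B\setminus B')\pmod2$.
\end{proof}

\begin{lemma}\label{necessary}
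The conditions of Theorem C are necessary.
\end{lemma}

\begin{proof}
Let $B$ be a $3$-tail of genus $h$ with attaching points $p_1,p_2,p_3$. Give weight
$0$ to $H^0(\omega_B)\subset V$ and weight $1$ to a complement. As $B$ is
$2$-connected, $\omega_B$ has no base points \cite{CFHR}. So $X_t=B$ and
$E_t=p_1+p_2+p_3$ for $t<1$, and Proposition \ref{integral} gives $\mu=2h/g-\frac12$.

Let $B$ be hyperelliptic, with fibre $p_1+p_2$. Take $T=h$ and
$$V_k=H^0\bigl(\omega_B(-(h-1-k)(p_1+p_2))\bigr),\qquad 0\le k\le h-1 .$$
On $[k,k+1)$ we have $\dim V_t=k+1$ and $E_t=(h-k)(p_1+p_2)+p_3$, so
$I(t)=2(k+1)/g-\frac12$. Hence $\mu=h\bigl(\frac{h+1}g-\frac12\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
It remains to prove sufficiency. We assume (a) and (b) and fix a one-parameter
subgroup. By the \emph{strict case} we mean the case in which all the inequalities
in (a) and (b) are strict.

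\medskip\noindent
\textbf{Step 1: blocks.}
For $t\in[0,T)$, normalize $X_t$ at the active nodes. The connected components of the
result are the \emph{blocks} at time $t$. As $t$ increases, blocks grow and merge. A
block is \emph{total} if it contains all the components of $X$.

For a block $Y$, let $d_Y$ be its degree, $E_Y$ the part of $E_t$ on it, and $N_Y$
the number of points in the support of $E_Y$. Let $F_Y$ be $E_Y$ minus the sum of the
points of $Y$ lying over active nodes. Put
$$n_Y=h^0(\omega_Y(-F_Y)),\qquad \kappa_Y=\kappa(Y,F_Y)=d_Y-\deg E_Y-2n_Y+2 .$$
Then $V_t\subset\bigoplus_Y H^0(\omega_Y(-F_Y))$. A general element of $V_t$ is nonzero
on every component and at every node of $Y$. Hence $Y$ has no separating node,
$p_a(Y)\ge n_Y\ge1$, and $\kappa_Y\ge0$ by Theorem \ref{clifford}. We obtain
$I(t)\ge\sum_Y\psi_Y$, where
\begin{equation}\label{psi}
\psi_Y=\kappa_Y-2+\frac{N_Y}2+\frac{2n_Y}g
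=\Bigl(1-\frac1g\Bigr)(\kappa_Y-2)+\frac{N_Y}2+\frac{d_Y-\deg E_Y}g .
\end{equation}
A block that is not total has $N_Y\ge3$. If equality holds, it is a $3$-tail and $E_Y$
is supported on its attaching points.

\medskip\noindent
\textbf{Step 2: averaging on large blocks.}
Call a block \emph{large} if $d_Y\ge g-1$ (in the strict case: if $d_Y\ge g$), and
\emph{small} otherwise. By (b), a small block contains no hyperelliptic $3$-tail.

Once a component lies in a large block, it does so at all later times. For a point $p$
on it, let $a_p$ be the value of $e_p$ at the first such time. By (E2), the mean of
$e_p$ from that time until it reaches zero is at most $(a_p+1)/2$. So the integral of
$\sum\psi_Y$ does not increase if, for large blocks, we replace each positive $e_p$ by
$(a_p+1)/2$ in the last term of \eqref{psi}. Thus
\begin{equation}\label{sigma}
\mu\ge\int_0^T\sum_Y\sigma_Y\,dt,
\end{equation}
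where $\sigma_Y=\psi_Y$ for $Y$ small, while for $Y$ large
\begin{equation}\label{large}
\sigma_Y=\Bigl(1-\frac1g\Bigr)\Bigl(\kappa_Y-2+\frac{N_Y}2\Bigr)
+\frac{2d_Y-A_Y}{2g},\qquad A_Y=\sum_{p\in E_Y}a_p .
\end{equation}
Applying (E1) to each component gives $A_Y\le d_Y$.

\medskip\noindent
\textbf{Step 3: the sign of $\sigma_Y$.}
Let $Y$ be small. Call it \emph{bad} if $N_Y=3$, $\kappa_Y=0$, and $n_Y$ is less than
the genus of every $3$-tail contained in $Y$. If $Y$ is not bad, then $\sigma_Y\ge0$
by \eqref{psi} and (a), with strict inequality in the strict case. For every small
block,
\begin{equation}\label{smallbound}
\sigma_Y>\kappa_Y-\tfrac12 .
\end{equation}

If $Y$ is large and not total, or total with $N_Y\ge2$, then \eqref{large} gives
\begin{equation}\label{largebound}
\sigma_Y\ge\Bigl(1-\frac1g\Bigr)\kappa_Y\ge0 .
\end{equation}
In the strict case, $\sigma_Y$ can vanish here only if $Y$ is total, $N_Y=2$,
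$\kappa_Y=0$ and $A_Y=2g-2$.

If $Y$ is total with $N_Y=0$, then $\sigma_Y=0$. If this occurs, \eqref{sigma} is
strict, because $\dim V_t<g=n_Y$.

The times with a total block and $N_Y=1$ form an interval $J$. On it $E_t=e_p(t)\,p$
for a fixed smooth point $p$, and $J$ ends when $e_p$ reaches zero. We have
$\sigma_Y\ge(1-\frac1g)(\kappa_Y-\frac12)$ and $\kappa_Y\equiv e_p\pmod2$. By (E2),
each even value of $e_p$ is followed by an odd value that lasts at least as long.
Moreover $\kappa_Y=e_p$ for $e_p=1,2$, as $\omega_X$ is very ample. So
$\int_J\sigma_Y>0$ if $J$ is not empty.

\medskip\noindent
\textbf{Step 4: the tails contained in bad blocks.}
Let $\mathcal B$ be the set of minimal $3$-tails that lie in a bad block at some time.
A member $B$ of $\mathcal B$ has genus $h\ge2$ and is not a hyperelliptic $3$-tail.
Distinct members have no common component, by Lemma \ref{tails}.

We say that $B$ is \emph{pendant at $p$} at time $t$ if $B\subset X_t$ and the only
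point of $E_t$ on $B$ is the attaching point $p$. Then $B$ is joined to the rest of its
block by two nodes. Let $B^\circ$ be obtained by identifying these two points of $B$,
and put $\kappa_B=\kappa(B^\circ,(e_p-1)p)$. When $B$ is itself a block, $\kappa_B$ has
the meaning given in Step 1. We claim that
\begin{equation}\label{pendant}
\kappa_B\ge1\quad\text{if $B$ is pendant at $p$ and }2\le e_p\le2h .
\end{equation}
Indeed, $p$ does not lie on a line, as $e_p\ge2$. So $B^\circ$ is $3$-connected by
Lemma \ref{tails}(ii). It is not honestly hyperelliptic, since $B$ is not a
hyperelliptic $3$-tail. The divisor $(e_p-1)p$ is nonzero and has degree less than
$\deg\omega_{B^\circ}=2h$. Theorem \ref{clifford} now gives \eqref{pendant}.

Let $R_B$ be the set of times at which $B$ lies in a bad block. Let $P_B$ be the set of
times at which $B$ is a block or is pendant, and $\kappa_B\ge1$. Suppose that a block
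$Y$ at time $t$ contains exactly $r$ members $B$ with $t\in P_B$. Then
\begin{equation}\label{r}
\kappa_Y\ge r .
\end{equation}
This is clear if $Y$ is one of them. Otherwise we remove them one at a time by Lemma
\ref{additive}. At each stage the remaining curve carries a section that is nonzero on
all its components and at all its nodes. So it is $2$-connected, and its term $\kappa$
is nonnegative. Each remaining tail $B'$ is still attached by two nodes, unless the
remaining curve is $B'^\circ$ itself. This proves \eqref{r}.

\medskip\noindent
\textbf{Step 5: $|P_B|\ge|R_B|$ for every $B\in\mathcal B$.}
From the first time in $R_B$ onwards, the points of $E_t$ on $B$ are attaching points.
There cannot be exactly two of them, as blocks have no separating node. So, as long as
there is one, $B$ is a block or is pendant.

Let $t\in R_B$, with bad block $Y$. Then $F_Y|_B\ne0$, for otherwise
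$H^0(\omega_B)\subset H^0(\omega_Y(-F_Y))$ and $n_Y\ge h$. Also $\kappa_B=0$ by
\eqref{r}.

\emph{Case 1: $B$ is pendant at $p$ at some time in $R_B$.} By \eqref{pendant},
$e_p=2h+1=\deg B$ at that time. Hence $B$ is never a block, and
$R_B\subset J_{2h+1}(p)$. By \eqref{pendant} again, $J_{2h}(p)\subset P_B$. We conclude
by (E2).

In the remaining cases $B$ is a block at all times in $R_B$. When $B$ is a block, $F_B$
avoids the components on which $\omega_B$ has degree zero. So we may regard it as a
divisor on the smooth locus of the stable model $B^s$, which is $3$-connected.

\emph{Case 2: $B^s$ is honestly hyperelliptic.} No fibre consists of two distinct
attaching points. So if $F_B$ is supported on attaching points and $\kappa_B=0$, all the
coefficients of $F_B$ are even. Since $F_B$ decreases with time, some point $p$ lies in
$F_B$ at all times in $R_B$. If $J_k(p)$ meets $R_B$, then $k$ is odd and
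$3\le k\le 2h-1$. On $J_{k-1}(p)$, either $B$ is a block and $F_B$ has an odd
coefficient, or \eqref{pendant} applies. Thus $J_{k-1}(p)\subset P_B$, and we conclude
by (E2).

\emph{Case 3: $B^s$ is not honestly hyperelliptic.} Then $h\ge3$. By Theorem
\ref{clifford}, $F_B$ is a canonical divisor at all times in $R_B$, necessarily the same
one. It has degree at least $4$ and at most three points, so some point $p$ has
coefficient at least $2$. Hence $R_B\subset J_k(p)$ with $3\le k\le 2h-1$. On
$J_{k-1}(p)$, either $B$ is a block and $0<\deg F_B<2h-2$, or \eqref{pendant} applies.
Again $J_{k-1}(p)\subset P_B$, and we conclude by (E2).

\medskip\noindent
\textbf{Step 6: conclusion.}
Add $\frac12$ to $\sigma_Y$ for every bad block. For every other block subtract $r/2$,
with $r$ as in \eqref{r}. Each bad block contains a member of $\mathcal B$, so by Step 5
this does not increase the integral in \eqref{sigma}.

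Every modified term is positive. For small blocks this follows from \eqref{smallbound}
and \eqref{r}. For large blocks it follows from \eqref{largebound} and \eqref{r}, since a
total block with $r\ge1$ has an active node and hence $N_Y\ge2$. Together with Step 3,
this proves $\mu\ge0$.

Finally, suppose that $\mu=0$ in the strict case. Then no term has been modified. By
Step 3, at all times there is a total block with $N_Y=2$, $\kappa_Y=0$ and $A_Y=2g-2$.
Let $\{p,q\}$ be the support of $E_t$. For a total block $\kappa_Y=2c-\deg E_t$, where $c$
is the number of conditions that $E_t$ imposes on $V$. For $t$ close to $T$ we have
$E_t=p+q$, so $c=1$, and $p,q$ are the branches of a node. Since $X$ is embedded, the
divisors $2p+q$, $p+2q$ and $2p+2q$ impose $2$, $2$ and $3$ conditions, so none of them
can occur. By (E2), $E_t=p+q$ at all times. Then $A_Y=2<2g-2$, a contradiction.
\end{proof}

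\section{Examples}

We check Theorem C against the known case of genus four, apply it to graph curves, and
show that condition (b) cannot be dropped.

\begin{example}
For $g=4$ the inequalities always hold, and equality occurs only for a $3$-tail of genus
one. So the unions of two plane cubics meeting in three points are strictly semistable,
and all other nodal canonical curves are stable. This agrees with \cite{CJL}. For
$g\ge5$, a $3$-tail of genus one makes the curve unstable. In every genus, all
$4$-connected nodal canonical curves are stable, in particular the irreducible ones.
\end{example}

\begin{example}
A $3$-edge-connected trivalent graph with $2g-2\ge4$ vertices defines a canonical curve
that is a union of lines \cite{BE}. An attaching point of a $3$-tail $B$ lies on a
component where $\omega_B$ has degree zero, so there are no hyperelliptic $3$-tails. The
curve is therefore Chow semistable if and only if each side of every cut with three edges
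is a single vertex or has at least $g/2+1$ vertices.
\end{example}

\begin{example}
Join smooth curves $B$ and $B'$ of genera $4$ and $6$ at three points. The resulting
curve has genus $12$, and its dualizing sheaf is very ample \cite{CFHR}. It is Chow
unstable if $B$ is hyperelliptic and two of its attaching points are conjugate, and Chow
stable otherwise. Thus stability is not determined by the dual graph and the genera of the
components.
\end{example}

\end{document}
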